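# A Goldstone theorem for Lyapunov modes in soft-disk fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov modes of soft-particle fluids are known from simulations. We prove that they exist for $N$ soft disks in a periodic box at any fixed density and temperature. The pair potential is, for example, $\epsilon/(a+r^{12})$, and the disks are coupled to a Langevin bath whose friction vanishes like $N^{-1/3}$. The tangent dynamics is the exact linearization of the motion equations. Averaged over the friction, the $j$-th infinite-time Lyapunov exponent from the center of the spectrum is at most $Cj^{1/8}N^{-1/24}\ln N$ in modulus. The longest plane waves, of position and of momentum type, are carried almost entirely by Gram–Schmidt vectors with polynomially small local exponents. No assumption of hyperbolicity or molecular chaos is made.

## I. Introduction

Small perturbations of a fluid's phase point grow or decay exponentially, at rates which form the Lyapunov spectrum. Simulations of hard disks have shown that the two ends of its positive branch are very different [1,2]:

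1. the fastest perturbations involve only a few neighboring particles;
2. the slowest are waves extending over the whole box. These Lyapunov modes are modulations of the zero modes generated by the continuous symmetries.

For soft particles the modes are harder to detect. They were found in one dimension by Yang and Radons [3], in two dimensions by Forster and Posch [4], and in three dimensions by Romero-Bastida and Braun [5]. For dense soft disks the steps in the spectrum disappear, and the modes are identified by Fourier analysis of the Gram–Schmidt vectors [4]. A review is given in Ref. [6].

The accepted explanation is a Goldstone mechanism. It has been worked out for a random-matrix model [7] and, for hard disks, by kinetic theory with a molecular-chaos assumption [8,9]. We know of no proof for a soft-disk fluid. Symmetry alone does not provide one, for two reasons.

1. A modulated zero mode with wave number $k$ solves the tangent equations up to an error of order $k$. Chaos can amplify this error to order one in a time of order $\ln(1/k)$.
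2. Slow growth over finite times does not imply small Lyapunov exponents. Rare events may exchange slow and fast directions, as in the theorem of Bochi and Viana [10]. Yang and Radons have related the visibility of the modes to the domination of the Oseledec splitting, which prevents such exchanges [11].

In this work we overcome both difficulties with a heat bath that vanishes in the thermodynamic limit. The noise is additive, so it acts on the tangent vectors only through the trajectory.

For the first difficulty we use spectral averaging [12], with a dilation of time as the averaging parameter. Deforming the disorder to obtain a monotone parameter goes back to Klopp [13]. For the second we use the principle that noise makes singular values nearly multiplicative [14,15]. In those papers the matrices themselves are perturbed. Here the effect must be extracted from the particle paths, at a cost polynomial in $N$. This uses the roughness of Brownian motion, in the spirit of Ref. [16].

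In Sec. II we define the system and state the results. Sec. III treats the modulated zero modes, and Sec. IV the passage to infinite times. The theorems are proved in Sec. V. Their limitations are discussed in Sec. VI.

## II. Characterization of the system and results

### A. Dynamics in phase space and tangent space

We consider $N$ disks of unit mass in a periodic box. The density $\rho$, temperature $T$ and aspect ratio are fixed and arbitrary. The pair potential $\phi$ is a rational function of $r^2$ which is finite and strictly positive, with $\phi\sim c_\infty r^{-\nu}$ at infinity and $\nu\ge4$. An example is the usual soft-disk potential with a rounded top,
$$\phi(r)=\frac{\epsilon}{a+r^{12}},\qquad a>0 .$$
Let $\phi_L$ be the sum of $\phi$ over periodic images, $\Phi=\sum_{i<j}\phi_L(q_i-q_j)$, and $H=D^2\Phi$. The motion equations are
$$dq=p\,dt,\qquad dp=-\nabla\Phi\,dt-\gamma p\,dt+\sqrt{2\gamma T}\,dW, \tag{1}$$
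started from the canonical distribution. The friction $\gamma$ is drawn once, uniformly from $[\gamma_0,2\gamma_0]$, where
$$\gamma_0=N^{-1/3}.$$
The linearization of (1) is
$$\dot{\delta q}=\delta p,\qquad \dot{\delta p}=-H(q(t))\,\delta q-\gamma\,\delta p . \tag{2}$$

Uniform translations and boosts span a four-dimensional invariant subspace $\mathcal Z$, with exponents $0,0,-\gamma,-\gamma$. Its orthogonal complement is also invariant and has dimension $2n$, where $n=2N-2$.

Let $\delta_1(t),\dots,\delta_{2n}(t)$ be the Gram–Schmidt vectors in $\mathcal Z^\perp$, started from an independent, uniformly random orthonormal frame. Let $r_l(t)$ be their accumulated normalization factors. Almost surely
$$\lambda_l=\lim_{t\to\infty}t^{-1}\ln r_l(t)$$
are the Lyapunov exponents in decreasing order [17]. They depend only on $\gamma$ and $N$, since (1) is ergodic, and they obey $\lambda_l+\lambda_{2n+1-l}=-\gamma$ [18].

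Given $1\le\tau_0\le N^{1/24}$, we use time windows of length
$$\tau=\tau_0(\gamma_0/\gamma)^{1/3}\in[0.79\,\tau_0,\tau_0].$$
The local exponents are
$$\lambda_l(t;\tau)=\tau^{-1}\ln\big[r_l(t)/r_l(t-\tau)\big].$$

A *plane wave* is a vector $e\in\mathbb R^{2N}$ with particle components
$$e_i=\sqrt{2/N}\;\hat e\,\cos(\mathbf k\cdot q_i+\vartheta).$$
Here $\mathbf k\ne0$ is an allowed wave vector, $k=|\mathbf k|$, and the unit polarization $\hat e$ is arbitrary. We have $|e|^2\le2$, and the mean of $|e|^2$ is one.

Averages $\langle\cdot\rangle$ and probabilities $P$ include the choice of $\gamma$. Constants $C,c>0$ depend only on $\phi,\rho,T$ and the aspect ratio, and may change from line to line. Throughout, $N$ is large.

### B. Results

**Theorem 1 (slow exponents).** For $1\le j\le n$,
$$\big\langle|\lambda_{n+1-j}|\big\rangle\le C\,j^{1/8}N^{-1/24}\ln N .$$

**Theorem 2 (modes).** Let $f=(e,0)$ or $f=(0,e)$, where $e$ is a plane wave evaluated at a time $t\ge2\tau_0$. There is a constant $C_1$ such that
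$$\Big\langle\sum_{l:\ |\lambda_l(t;\tau)|>C_1\ln N/\tau}\big(\delta_l(t)\cdot f\big)^2\Big\rangle\le C\eta,\qquad \eta=k\,\tau_0^3N^{1/3}.$$

By Theorem 1, for every $b<1/3$ the $N^b$ exponents nearest the center tend to zero like a power of $N$.

In Theorem 2, take $\tau_0=N^{1/24}$ and one of the longest waves, $k\sim N^{-1/2}$. All but a fraction $CN^{-1/24}$ of its Fourier weight then lies on $\mathcal Z$ and on vectors with local exponents below $CN^{-1/24}\ln N$ in modulus. The bound is uniform in $t$, so it applies to fully converged Gram–Schmidt vectors.

By Markov's inequality, each bound holds for all $\gamma$ outside a fraction $\varepsilon$ of the interval, with an extra factor $1/\varepsilon$.

### C. Equilibrium bounds

**Lemma 1.** In the canonical ensemble:

- (a) $\langle|\nabla\Phi|^2\rangle\le CN$, and $\langle|He|^2\rangle\le Ck^2$ for every plane wave.
- (b) $\|H\|\le CN$ always, and $P(\|H\|>C\ln N)\le N^{-2}$.
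- (c) Each separation $q_i-q_j$ has a density bounded by $C/N$.
- (d) Let $e_1,\dots,e_m$ be the cosine and sine waves polarized along $x$, one pair for each $\pm\mathbf k$ with $0<k\le K\le N^{-1/3}$. With probability at least $1-1/N$, $|\sum_a b_ae_a|^2\le C\sum_a b_a^2$ for all real $b_a$.

*Proof.* Given all other positions, $q_i$ has density proportional to $e^{-U/T}$. Here $U\ge0$, and its average over the box is at most $\rho\int\phi$. By Jensen's inequality this density is at most $C/N$, which gives (c). Successive conditioning then shows that, for bounded $w\ge0$,
$$\Big\langle\exp\sum_{j\ne i}w(q_j)\;\Big|\;q_i\Big\rangle\le\exp\Big(C\int(e^w-1)\Big). \tag{3}$$

Let $w_i$ be the sum of $|\nabla\phi(r)|+(1+|r|)\|D^2\phi(r)\|$ over the separations $r$ from particle $i$ to all images of the other particles. Then $w_i\le CN$, and (3) gives $\langle e^{w_i}\rangle\le C$. Parts (a) and (b) follow from
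$$|\nabla_i\Phi|\le w_i,\qquad |(He)_i|\le k\sqrt{2/N}\,w_i,\qquad \|H\|\le2\max_i w_i .$$

For (d), tile the box by cells with sides of order $1/K$. By (3), with probability at least $1-1/N$ no cell holds more than $C/K^2$ particles. Let $F$ be a trigonometric polynomial with wave numbers at most $K$. The Sobolev inequality on each cell and Parseval's identity give $\sum_{\rm cells}\sup|F|^2\le CK^2\int|F|^2$. Hence $\sum_i|F(q_i)|^2\le C\int|F|^2$, which is (d). ∎

We shall also use Girsanov's theorem together with Pinsker's inequality, in the following form. Suppose two solutions of equations like (1) have the same noise amplitude $\sigma$, and their drifts differ by $b$. The total variation distance of their path laws is then at most
$$\Big(S_0+\frac1{2\sigma^2}\int\langle|b|^2\rangle\,dt\Big)^{1/2}, \tag{4}$$
where $S_0$ is the relative entropy of the initial laws.

## III. Zero modes and their modulation

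Let $A(t,s)$ be the propagator of (2), multiplied by $e^{\gamma(t-s)/2}$. It is symplectic: $A^{\mathsf T}JA=J$, with $J(\delta q,\delta p)=(\delta p,-\delta q)$. A solution propagated by $A$ has the form $(y,\dot y-\gamma y/2)$, where
$$\ddot y=-Hy+\tfrac14\gamma^2y . \tag{5}$$

The next lemma removes the first difficulty. It gives an exact solution which is of moderate size at the beginning of a window and ends close to a prescribed plane wave.

**Lemma 2.** For each plane wave there is a random variable $d\ge0$ with $\langle\min(1,d^2)\rangle\le C\eta$ and the following property. For both $f=(e,0)$ and $f=(0,e)$, evaluated at time $\tau$, there is a vector $u$ with
$$|A(\tau,0)u-f|\le d,\qquad |u|\le C\tau_0+d .$$

*Proof.* **Step 1: dilation of time.** Put $\zeta=(\gamma/\gamma_0)^2\in[1,4]$ and $\alpha=\zeta^{-1/6}$. Define $Q(s)=q(\alpha s)$ for $0\le s\le\tau_0$. Since $\gamma\alpha^3=\gamma_0$,
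$$dQ'=-\big(\alpha^2\nabla\Phi+\alpha\gamma Q'\big)ds+\sqrt{2\gamma_0T}\,d\tilde W .$$
The noise amplitude is independent of $\zeta$. The initial velocities are Gaussian with variance $\alpha^2T$. By (4) and Lemma 1(a), the laws $\mu_\zeta$ of $Q$ satisfy
$$\|\mu_\zeta-\mu_{\zeta'}\|_{TV}\le C|\zeta-\zeta'|\sqrt{N\tau_0/\gamma_0}. \tag{6}$$
For $Y(s)=y(\alpha s)$, Eq. (5) becomes
$$-\zeta^{1/3}Y''+\tfrac14\zeta\gamma_0^2\,Y-H(Q(s))\,Y=0 . \tag{7}$$
Along a fixed path $Q$, this operator is increasing in $\zeta$, whatever the sign of $H$.

**Step 2: spectral averaging.** Fix $Q$. On $H^1([0,\tau_0];\mathbb C^{2N})$ define the norm
$$\|v\|_*^2=\int|v'|^2+|v(0)|^2+|v(\tau_0)|^2$$
and the bilinear form
$$B_\zeta(w,v)=\int\Big(\zeta^{1/3}w'\!\cdot v'+\tfrac14\zeta\gamma_0^2\,w\cdot v-Hw\cdot v\Big)ds+i\big[w(0)\cdot v(0)+w(\tau_0)\cdot v(\tau_0)\big].$$
For $\operatorname{Im}\zeta>0$, and for real $\zeta>0$,
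$$\operatorname{Im}B_\zeta(w,\bar w)\ge\operatorname{Im}(\zeta^{1/3})\int|w'|^2+|w(0)|^2+|w(\tau_0)|^2 . \tag{8}$$

If $B_\zeta(w,\cdot)=0$, then (8) gives $w(0)=0$. The natural boundary condition gives $w'(0)=0$, so $w=0$. By the Fredholm alternative, for each bounded real functional $\ell$ the equation $B_\zeta(w_\zeta,\cdot)=\ell$ has a unique solution. It is analytic in $\zeta$, up to and including the positive axis.

The function
$$\chi(\zeta)=-\operatorname{Im}\ell(w_\zeta)=\operatorname{Im}B_\zeta(w_\zeta,\bar w_\zeta)$$
is therefore harmonic and nonnegative. At $\zeta=i$, Eq. (8) gives $\tfrac12\|w\|_*^2\le\chi(i)\le\|\ell\|\,\|w\|_*$, whence $\chi(i)\le2\|\ell\|^2$. The Poisson kernel at $i$ is at least $1/(17\pi)$ on $[1,4]$. Consequently
$$\int_1^4\big(|w_\zeta(0)|^2+|w_\zeta(\tau_0)|^2\big)\,d\zeta\le34\pi\|\ell\|^2 . \tag{9}$$

**Step 3: correcting the wave.** Let $e(s)$ be the plane wave at $Q(s)$, and let $g(s)=1$ or $g(s)=s-\tau_0$. Define
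$$\ell_1(v)=\int(g\,e'\!\cdot v'-g'e'\!\cdot v),\qquad \ell_2(v)=\tfrac14\gamma_0^2\int g\,e\cdot v,\qquad \ell_3(v)=-\int g\,He\cdot v .$$
These do not depend on $\zeta$. Let $w^{(1)},w^{(2)},w^{(3)}$ be the corresponding solutions from Step 2, and set
$$Y=ge+w,\qquad w=-\big(\zeta^{1/3}w^{(1)}+\zeta w^{(2)}+w^{(3)}\big).$$

Integration by parts gives $\int(ge)'\cdot v'=[g'e\cdot v]_0^{\tau_0}+\ell_1(v)$. It follows that $Y$ solves (7), with
$$Y'(0)=g'e(0)+i\zeta^{-1/3}w(0),\qquad Y'(\tau_0)=g'e(\tau_0)-i\zeta^{-1/3}w(\tau_0).$$

Take real parts, return to physical time, and multiply the second solution by $\alpha$. This gives the two required solutions with $d=C(\sqrt{E_\zeta}+\gamma_0)$. Here $E_\zeta$ is the sum of the integrand of (9) over the six functionals.

We have $\int|v|^2\le2\tau_0^2\|v\|_*^2$, $|g|\le\tau_0$ and $\langle|e'|^2\rangle\le Ck^2$. With Lemma 1(a), each $\|\ell\|^2$ has mean at most $C\tau_0^5(k^2+\gamma_0^4)\le Ck^2\tau_0^5$ under every $\mu_{\zeta'}$. Hence
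$$\int_1^4d\zeta\int E_\zeta\,d\mu_{\zeta'}\le Ck^2\tau_0^5\qquad\text{for all }\zeta'\in[1,4]. \tag{10}$$

**Step 4: matching $\zeta'$ to $\zeta$.** Divide $[1,4]$ into intervals of length of order $\varepsilon\le1$. On each interval replace $\mu_\zeta$ by one fixed $\mu_{\zeta'}$. By (6) and (10),
$$\big\langle\min(1,E_\zeta)\big\rangle\le Ck^2\tau_0^5/\varepsilon+C\varepsilon\sqrt{N\tau_0/\gamma_0}.$$
The choice $\varepsilon=k\tau_0^{5/2}(\gamma_0/N\tau_0)^{1/4}$ gives $Ck\tau_0^{11/4}N^{1/3}\le C\eta$. If this $\varepsilon$ exceeds one, then $\eta>1$ and the claim is trivial. Finally, $\gamma_0^2\le C\eta$. ∎

## IV. Lyapunov spectra: from finite to infinite times

We show that a short stretch of trajectory, of duration $t_*=1/N$, puts the Gram–Schmidt frame in general position relative to the following window. In this section $\gamma$ is fixed. All constants are uniform in $\gamma$.

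### A. Nondegeneracy of the potential

**Lemma 3.** Outside a set of separations $r$ of area at most $N^{-2}$,
$$\big\|D^4\phi_L(r)[\,\cdot,\cdot,a,b]\big\|\ge N^{-C}|a||b|\qquad\text{for all }a,b\in\mathbb R^2 .$$

*Proof.* On symmetric tensors, $D^4\phi_L$ acts through the $3\times3$ matrix with entries $\partial_x^{4-i-j}\partial_y^{i+j}\phi_L$, $i,j=0,1,2$. The entries are bounded, so it suffices to bound the determinant from below.

For $|r|^{-\nu}$ at the point $(r,0)$, the nonzero derivatives $\partial_x^4,\ \partial_x^2\partial_y^2,\ \partial_y^4$ equal $r^{-\nu-4}$ times
$$\nu(\nu+1)(\nu+2)(\nu+3),\qquad-\nu(\nu+2)(\nu+3),\qquad3\nu(\nu+2).$$
The determinant is rotation invariant and equals $-2\nu^4(\nu+2)^3(\nu+3)^2r^{-3\nu-12}\neq0$.

Let $L$ be the box length. For $R_0$ large and $\delta$ small, this term dominates in the range $R_0\le|r|\le\delta L$, which settles that range.

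Two ranges remain. For $|r|\le R_0$, $\phi_L$ converges to $\phi$ with all derivatives. For $|r|\ge\delta L$, the function $L^\nu\phi_L(Lx)$ converges in the same sense to the periodization of $c_\infty|x|^{-\nu}$. In both cases the limiting determinant is analytic on a connected domain. It is not identically zero, by the computation above.

Hence, near each point of these compact regions, some directional derivative of finite order of the determinant is bounded away from zero, uniformly for large $L$. We now use the standard sublevel estimate: if $|F^{(m)}|\ge c$ on an interval, $m\ge1$, then $\{|F|<\varepsilon\}$ has length at most $C_m(\varepsilon/c)^{1/m}$. Taking $\varepsilon$ to be a large negative power of $N$ completes the proof. ∎

### B. Sensitivity of the propagator to the path

Regard $G=A(t_*,0)$ as a functional of the path $q$. Let $\partial_hG$ be its derivative under $q\to q+sh$. By Lemma 1(b), $G$ and $G^{-1}$ have norms at most $C$ for every path.

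**Lemma 4.** There is a deterministic family $\mathcal H$ of at most $N^C$ smooth functions $h$, supported in $(0,t_*)$, with $\|h\|_{C^2}\le N^C$ and the following property. With probability at least $1-C/N$, for all unit vectors $u,v\in\mathcal Z^\perp$ simultaneously,
$$\max_{h\in\mathcal H}|v\cdot(\partial_hG)u|\ge N^{-C}.$$

*Proof.* Let $y(t)$ and $\tilde y(t)$ be the position parts of $A(t,0)u$ and $A(t,t_*)Jv$. Duhamel's formula and symplecticity give
$$v\cdot(\partial_hG)u=-\int h\cdot\Theta\,dt,\qquad\Theta(t)=D^3\Phi(q(t))[\,\cdot,y(t),\tilde y(t)].$$

Put $t_a=aN^{-2}$ for $a=1,2,3$. Let $\Delta$ be a large negative power of $N$, to be fixed below. We impose three conditions, none of which involves $u$ or $v$.

1. $|p(t)|\le N$ on $[0,t_*]$.
2. At the three times $t_a$, all separations avoid the exceptional set of Lemma 3.
3. Consider the $8N$ second differences $\xi_j=q(t+2\Delta)-2q(t+\Delta)+q(t)$, with $t=t_a+2j\Delta$ and $0\le j<8N$. Their noise parts are $(4\gamma T\Delta^3/3)^{1/2}z_j$, with independent standard Gaussian vectors $z_j\in\mathbb R^{2N}$. For each $a$, the matrix with columns $z_j$ has least singular value at least one.

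The first condition fails with probability less than $1/N$, by Gaussian tail bounds. The second fails with probability at most $C/N$, by Lemma 1(c). For the third, a standard Gaussian $2N\times8N$ matrix has least singular value below $\sqrt{8N}-\sqrt{2N}-x$ with probability at most $e^{-x^2/2}$ [19].

Assume the three conditions. By (5), $y(t_a)=y(0)+t_a\dot y(0)+O(N^{-3})$. Also $|y(0)|+|\dot y(0)|\ge c$. So for small $c'$, the inequality $|y(t_a)|<c'N^{-2}$ holds for at most one $a$. The same is true of $\tilde y$. Fix an $a$ at which both have norm at least $c'N^{-2}$.

At that time, both vectors have zero sum over the particles. Hence some pair of particles has $|y_i-y_j|\ge b:=c'N^{-5/2}$, and some pair has the same property for $\tilde y$. On the at most four particles involved, form one graph from the pairs with $|y_i-y_j|<b/3$, and a second graph likewise from $\tilde y$. Both graphs are disconnected. The complement of a disconnected graph is connected, so some pair $(i,j)$ is an edge of neither.

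The $(i,j)$ block of the matrix $B=D^4\Phi(q(t_a))[\,\cdot,\cdot,y(t_a),\tilde y(t_a)]$ is
$$-D^4\phi_L(q_i-q_j)[\,\cdot,\cdot,y_i-y_j,\tilde y_i-\tilde y_j].$$
Lemma 3 therefore gives $\|B\|\ge N^{-C}$.

The functions $y,\tilde y$ have bounded second derivatives of size $N^C$. So on $[t_a,t_a+16N\Delta]$, Taylor's formula gives, with a constant vector $\Theta_1$,
$$\Theta(t)=\Theta(t_a)+B\,(q(t)-q(t_a))+(t-t_a)\Theta_1+O(N^C\Delta^2).$$
The second differences of $\Theta$ are thus
$$(4\gamma T\Delta^3/3)^{1/2}Bz_j+O(N^C\Delta^2).$$

The third condition gives $\max_j|Bz_j|\ge\|B\|/\sqrt{8N}$. Hence one second difference has norm at least $N^{-C}\Delta^{3/2}-N^C\Delta^2$, where $C$ does not depend on $\Delta$. Fix $\Delta$ so small that the first term is at least twice the second.

Some component of $\Theta$ then has modulus at least $N^{-C}$ at one of the times $t_a+j\Delta$, $0\le j\le16N$. Moreover, $\Theta$ is Lipschitz with constant $N^C$. We take for $\mathcal H$ the sufficiently narrow bumps of unit integral, centered at these times and pointing in the coordinate directions. ∎

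### C. Transversality

Write $A=A(t,t-\tau)$, restricted to $\mathcal Z^\perp$, where $t\ge\tau+t_*$. Let $\sigma_1\ge\dots\ge\sigma_{2n}$ be its singular values. Let $P_l$ project on its first $l$ right singular vectors. Put $V_l=\operatorname{Span}(\delta_1,\dots,\delta_l)$ at time $t-\tau$.

**Lemma 5.** There is a constant $C_0$ such that, with $\theta=N^{-C_0}$ and probability at least $1-C/N$,
$$|P_lv|\ge\theta|v|\qquad\text{for all }l\text{ and all }v\in V_l . \tag{11}$$

*Proof.* Apply Lemma 4 to the interval of length $t_*$ which ends at $t-\tau$. Let the columns of $X$ be $\delta_1,\dots,\delta_l$ at the beginning of that interval. Let the columns of $U$ be the first $l$ right singular vectors of $A$. Neither $X$ nor $U$ changes under $q\to q+sh$.

Since $\|G\|\le C$, it suffices to bound the least singular value of $F=U^{\mathsf T}GX$ from below.

Let $\mathcal E_h$ be the set of paths for which $F$ has a singular value $\sigma\le\varepsilon$, with unit right and left singular vectors $a,b$ satisfying $|b\cdot(\partial_hF)a|\ge\kappa$. Here $\kappa=N^{-C}$ is the bound of Lemma 4. On the event of that lemma, a singular value below $\varepsilon$ puts the path in some $\mathcal E_h$.

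Fix a path and $h$. Along $q+sh$, $0\le s\le1$, consider
$$\Psi(s)=\operatorname{tr}\psi(\mathbb F(s)),\qquad\psi(x)=\sqrt{x^2+\varepsilon^2},\qquad\mathbb F=\begin{pmatrix}0&F\\F^{\mathsf T}&0\end{pmatrix}.$$
In an eigenbasis of $\mathbb F$ with eigenvalues $x_i$,
$$\Psi''=\sum_{i,j}\frac{\psi'(x_i)-\psi'(x_j)}{x_i-x_j}\,|\mathbb F'_{ij}|^2+\operatorname{tr}\big(\psi'(\mathbb F)\mathbb F''\big).$$
The quotient is read as $\psi''(x_i)$ when $x_i=x_j$.

Since $\psi$ is convex, every term of the sum is nonnegative. If $q+sh\in\mathcal E_h$, the diagonal term for the eigenvector $(b,a)/\sqrt2$ is at least $\kappa^2/(3\varepsilon)$. Since $|\psi'|\le1$, both $|\Psi'|$ and the last trace are at most $N^C$, independently of $\varepsilon$. Integration over $s$ yields
$$\operatorname{Leb}\{s\in[0,1]:q+sh\in\mathcal E_h\}\le N^C\varepsilon . \tag{12}$$

The shifted path obeys (1) with the additional drift
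$$sh''+s\gamma h'+\nabla\Phi(q+sh)-\nabla\Phi(q),$$
whose norm is at most $sN^C$. By (4),
$$P(\mathcal E_h)\le P(q+sh\in\mathcal E_h)+sN^C .$$
Averaging over $0\le s\le\sqrt\varepsilon$ and using (12) gives $P(\mathcal E_h)\le N^C\sqrt\varepsilon$. We sum over $h$ and $l$, and take for $\varepsilon$ a sufficiently large negative power of $N$. ∎

## V. Lyapunov modes and their Fourier analysis

### A. A single window

Assume (11). The orthogonal complements of two subspaces of equal dimension have the same largest principal angle as the subspaces themselves. Hence $|(1-P_l)\xi|\ge\theta|\xi|$ for $\xi\perp V_l$. Applying this to $\xi=A^{\mathsf T}x$, we obtain
$$|Av|\ge\theta\sigma_l|v|\quad(v\in V_l),\qquad\quad|A^{\mathsf T}x|\le\theta^{-1}\sigma_{l+1}|x|\quad(x\perp AV_l). \tag{13}$$

Let $R_l=e^{\gamma\tau/2}r_l(t)/r_l(t-\tau)$ be the normalization factor for $A$. It is the distance of $A\delta_l(t-\tau)$ from $AV_{l-1}$. It also equals $\delta_l(t)\cdot A\delta_l(t-\tau)$. The two inequalities in (13) therefore give
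$$\theta\sigma_l\le R_l\le\sigma_l/\theta . \tag{14}$$

Call an index *fast* if $\sigma_l\ge N/\theta$ or $\sigma_l\le\theta/N$. By symplectic pairing, the fast indices are the first $l_+$ and the last $l_+$, for some $l_+$. By (14), and since $\gamma\tau\le2$, there is a constant $C_1$ such that every index with $|\lambda_l(t;\tau)|>C_1\ln N/\tau$ is fast.

Let $f,u,d$ be as in Lemma 2, which applies to any window by stationarity.

*Contracting vectors.* If $x$ is a unit vector in the span of the last $l_+$ Gram–Schmidt vectors at time $t$, then (13) gives $|A^{\mathsf T}x|\le1/N$. Therefore
$$|x\cdot f|\le d+|u|/N .$$

*Expanding vectors.* If $x$ is a unit vector in the span $AV_{l_+}$ of the first $l_+$ vectors, then $|A^{-1}x|\le1/N$. Since $A^{\mathsf T}Jx=JA^{-1}x$,
$$|Jx\cdot f|\le d+|u|/N .$$
Up to sign, $J$ exchanges $(e,0)$ and $(0,e)$. Thus the position wave is controlled by the solution ending near the momentum wave, and conversely.

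Using $|f|^2\le2$ when $d>1$, we conclude that for both choices of $f$,
$$\sum_{l\ \rm fast}\big(\delta_l(t)\cdot f\big)^2\le C\min(1,d^2)+C/N . \tag{15}$$

### B. Proof of Theorem 2

Average (15), using Lemma 2. The event on which (11) fails contributes at most $C/N$, by Lemma 5. Since $\eta\ge cN^{-1/6}$, the total is at most $C\eta$. ∎

### C. Proof of Theorem 1

Choose
$$K=C_2\sqrt{j/N},\qquad\tau_0=(KN^{1/3})^{-1/4},$$
with $C_2$ a large constant. Then $\tau_0\le N^{1/24}$.

If $\tau_0<1$, the theorem follows from the trivial bound $\langle|\lambda_l|\rangle\le C+\langle\|H\|\rangle\le C\ln N$. Otherwise $K\le N^{-1/3}$, and each of the $m\ge cC_2^2j$ waves in Lemma 1(d) has $\eta\le1/\tau_0$.

Call a window *good* if three conditions hold:

- inequality (11) is satisfied;
- the bound of Lemma 1(d) is satisfied at the final time;
- $\sum_a\min(1,d_a^2)\le c_0m$, for a small constant $c_0$.

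By Lemmas 1, 2 and 5 and Markov's inequality, a window is bad with probability at most $C/\tau_0$.

The vectors $f_a=(e_a,0)$ satisfy $\sum_a|f_a|^2=m$, because sines and cosines come in pairs. In a good window, (15) shows that at least $m/2$ of this weight lies in the span of $\mathcal Z$ and the vectors that are not fast. That span has dimension $2n-2l_++4$. By Lemma 1(d), any unit vector carries a total weight of at most $C$. Hence
$$2n-2l_++4\ge cm .$$
For $C_2$ large this gives $l_+\le n-j$. The index $l=n+1-j$ is then not fast, and (14) yields $|\ln R_l|\le C\ln N$.

In any window, $|\ln R_l|\le\int(C+\|H\|)\,dt$. By Lemma 1(b), bad windows contribute at most $C\tau_0\,(\tau_0^{-1}\ln N+N^{-1})$ to the mean of $|\ln R_l|$. Altogether,
$$\langle|\ln R_l|\rangle\le C\ln N ,$$
uniformly in the position of the window.

Now divide the time axis into intervals of length $t_*$ alternating with windows of length $\tau$. Each short interval changes $\ln r_l$ by at most $C$. Summing over the intervals and applying Fatou's lemma gives
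$$\big\langle|\lambda_l+\gamma/2|\big\rangle\le\frac{C\ln N}{\tau_0}\le C\,j^{1/8}N^{-1/24}\ln N .$$
The shift $\gamma/2\le N^{-1/3}$ is smaller than the right-hand side. ∎

### D. Sorting by infinite-time exponents

Theorem 2 sorts the vectors by their local exponents. To sort them by $\lambda_l$, let $D$ be the largest mean square of $\lambda_l(t;\tau)-\lambda_l$ over all $l$ at fixed $\gamma$, averaged over $\gamma$.

**Corollary.** For $\varepsilon\ge3C_1\ln N/\tau_0$,
$$\Big\langle\sum_{l:\ |\lambda_l|>\varepsilon}\big(\delta_l(t)\cdot f\big)^2\Big\rangle\le C\eta+16D/\varepsilon^2 .$$

*Proof.* Consider the last index with $\lambda_l>\varepsilon$ and the first with $\lambda_l<-\varepsilon$. By Chebyshev's inequality, with probability at least $1-8D/\varepsilon^2$ their local exponents are within $\varepsilon/2$ of their limits. If (11) also holds, these two indices are fast, and so are all indices farther from the center. Now use (15) and $|f|^2\le2$. ∎

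## VI. Concluding remarks

Forster and Posch [4] inferred the existence of soft-disk modes from small exponents and from Fourier peaks in the associated vectors, in simulations with several hundred particles. Theorems 1 and 2 establish the accumulation of exponents at zero and the concentration of long waves on slow vectors as $N\to\infty$. They hold at every density and temperature, and for both longitudinal and transverse polarization. The proofs use neither a step structure nor an alignment of $\delta p$ with $\delta q$, the two hard-disk properties found to fail for dense soft disks.

The tail of the potential is needed only in Sec. IV. Lemmas 1 and 2 also apply to nonnegative $C^2$ potentials of finite range, including the potential $100\epsilon(1-r^2/\sigma^2)_+^4$ of Ref. [4]. For these, the argument of Sec. V A with $\theta=1$ proves Theorem 2 with the left singular vectors and singular exponents of the window in place of the Gram–Schmidt ones.

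The results have the following limits.

1. The bath vanishes as $N\to\infty$, but it is essential to the proof. The isolated system, $\gamma=0$, remains open. So does the infinite-time statement for potentials of strictly finite range.
2. The powers of $N$ are not expected to be sharp. We do not obtain a linear dispersion relation, and we do not explain when steps occur.
3. Theorem 2 locates each long wave in the span of the slow vectors. It does not say that an individual vector is a pure wave.
4. We do not prove that the local exponents are self-averaging, which would make $D$ small. Nor do we prove that the largest exponents remain of order one, as the simulations indicate.

## References

[1] H. A. Posch and R. Hirschl, in *Hard Ball Systems and the Lorentz Gas*, ed. D. Szász (Springer, 2000).

[2] J.-P. Eckmann, C. Forster, H. A. Posch and E. Zabey, *Lyapunov modes in hard-disk systems*, arXiv:nlin/0404007.

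[3] H. Yang and G. Radons, arXiv:nlin/0404027; G. Radons and H. Yang, arXiv:nlin/0404028.

[4] C. Forster and H. A. Posch, *Lyapunov modes in soft-disk fluids*, arXiv:nlin/0409019.

[5] M. Romero-Bastida and E. Braun, *Lyapunov modes in three-dimensional Lennard-Jones fluids*, arXiv:0807.2438.

[6] H. Bosetti and H. A. Posch, *What does dynamical systems theory teach us about fluids?*, arXiv:1501.03909.

[7] J.-P. Eckmann and O. Gat, J. Stat. Phys. **98**, 775 (2000).

[8] S. McNamara and M. Mareschal, Phys. Rev. E **64**, 051103 (2001).

[9] A. S. de Wijn and H. van Beijeren, *Goldstone modes in Lyapunov spectra of hard sphere systems*, arXiv:nlin/0312051.

[10] J. Bochi and M. Viana, Ann. Math. **161**, 1423 (2005).

[11] H. Yang and G. Radons, Phys. Rev. Lett. **100**, 024101 (2008).

[12] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[13] F. Klopp, Commun. Math. Phys. **167**, 553 (1995).

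[14] F. Ledrappier and L.-S. Young, Ergodic Theory Dynam. Systems **11**, 469 (1991).

[15] G. Froyland, C. González-Tokman and A. Quas, arXiv:1310.2398; J. Atnip, G. Froyland, C. González-Tokman and A. Quas, arXiv:2312.03181.

[16] M. Hairer and N. S. Pillai, Ann. Probab. **41**, 2544 (2013).

[17] V. I. Oseledec, Trans. Moscow Math. Soc. **19**, 197 (1968); G. Benettin, L. Galgani, A. Giorgilli and J.-M. Strelcyn, Meccanica **15**, 9 (1980).

[18] U. Dressler, Phys. Rev. A **38**, 2103 (1988).

[19] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (Elsevier, 2001), Theorem II.13.
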